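\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28truemm]{geometry}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of multiplicity one for $(\GL_n(D),\GL_n(E))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of local fields of characteristic zero, $D$ a quaternion $F$-algebra and $\mu$ a character of $E^\times$. H.~Lu proved that $\dim\Hom_{\GL_n(E)}(\pi,\mu\circ\det)\leq1$ for all irreducible admissible representations $\pi$ of $\GL_n(D)$. He did so by showing that an anti-involution fixes the tempered generalized functions which are $\mu$-equivariant on both sides. We give a short proof based on the Jordan normal form and the implicit function theorem. It uses neither Harish-Chandra descent nor the Fourier transform, and it does not need temperedness. One argument covers real and $p$-adic $F$, split and non-split $D$, and all $\mu$.
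\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is $\mathbb R$ or a finite extension of $\mathbb Q_p$, and $E=F[\delta]$ is a quadratic field extension, with $\delta^2\in F$ and conjugation $a\mapsto\bar a$. Let $D$ be any quaternion $F$-algebra, split or not. For a suitable $\epsilon\in F^\times$ we may identify $\Mat_n(D)$ with
\[
A=\left\{\begin{pmatrix}a&\epsilon b\\ \bar b&\bar a\end{pmatrix}: a,b\in\Mat_n(E)\right\}\subset\Mat_{2n}(E).
\]
Put $G=A^\times=\GL_n(D)$. The choice $\epsilon=1$ gives $G\cong\GL_{2n}(F)$. The centralizer in $G$ of $\omega=\diag(\delta\mathbf 1_n,-\delta\mathbf 1_n)$ is $H=\{\diag(a,\bar a)\}\cong\GL_n(E)$. We view a continuous character $\mu$ of $E^\times$ as the character $\diag(a,\bar a)\mapsto\mu(\det a)$ of $H$. The anti-involution
\[
\sigma(x)=\begin{pmatrix}\epsilon\\&1\end{pmatrix}x^t\begin{pmatrix}\epsilon\\&1\end{pmatrix}^{-1}
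\]
of $A$ fixes $\omega$, preserves $H$, and satisfies $\mu\circ\sigma=\mu$.

The Gelfand property of $(G,H)$ is due to Guo \cite{Guo} for $p$-adic $F$. See Carmeli \cite{Car} for $F=\mathbb R$, and Broussous--Matringe \cite{BM} for general inner forms. These results concern the trivial character. The twisted statement was proved by Lu \cite[Theorems 1.1 and 5.1]{Lu}, and the purpose of this paper is to give a simpler proof of it.

\begin{thm}\label{main}
For every character $\mu$ of $E^\times$ and every irreducible admissible smooth representation $\pi$ of $G$,
\[\dim\Hom_H(\pi,\mu)\leq1.\]
\end{thm}

When $F=\mathbb R$, representations are Casselman--Wallach representations and functionals are continuous. As in \cite{Lu}, the bound comes from the Gelfand--Kazhdan criterion and the following symmetry, which for tempered $f$ is \cite[Theorems 1.2 and 5.2]{Lu}.

\begin{thm}\label{sym}
If a generalized function $f$ on $G$ satisfies $f(hx)=f(xh)=\mu(h)f(x)$ for all $h\in H$, then $f(\sigma(x))=f(x)$.
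\end{thm}

Lu's proof, the only one we know of for arbitrary $\mu$, follows Chen--Sun \cite{CS}. It reduces to a nilpotent cone by the generalized Harish-Chandra descent of \cite{AG}. This requires the classification of the closed double cosets and of their descendants, and the transposition theorem for conjugation-invariant distributions on matrices. The cone is then treated with $\mathfrak{sl}_2$-triples, a computation of dilation eigenvalues, and a homogeneity theorem for the Fourier transform. None of these tools is used below. Apart from textbook facts, we quote only the Gelfand--Kazhdan criterion and the fact that an irreducible representation is determined by its character.

The idea is to study a point $g\in G$ together with a covector conormal to $HgH$. Such a covector is a matrix $y$, and however singular $g$ is, the generic $y$ is regular. After a translation by $H$, the point $g$ is then a polynomial in $y$. Since $\sigma(y)$ is $H$-conjugate to $y$, a translate of $\sigma$ fixes both the point and the covector. This forces the leading transversal term of a $\sigma$-odd equivariant generalized function to vanish.

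\begin{rem}
The use of transversal derivatives and stabilizers is Bruhat's method \cite{Bru}, developed further by Kolk--Varadarajan \cite{KV}. Our vanishing criterion, Theorem \ref{van}, is a variant of it. For $p$-adic $F$ the criterion also follows from the classical localization arguments of \cite{GK} and \cite[\S6]{BZ}. The device of choosing a regular matrix in a commutant is familiar from the irreducibility of the variety of commuting pairs \cite{MT,Gur}.

Twisted uniqueness for the block diagonal subgroups $\GL_p\times\GL_q$ has recently been proved in \cite{LLX,LX,Weng}. The arguments of \cite{LLX,Weng} use descent and partial Fourier transforms. That of \cite{LX} is archimedean, and combines semi-invariants of quivers with the Gaussian criterion of Li--Xiao--Yu \cite{LXY}. The Gaussian criterion is close in spirit to ours. It tests the involution on polynomial invariants modulo the moment map equations, whereas we test it on generic solutions of these equations.
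\end{rem}

Section 2 collects conventions and standard facts. Section 3 contains the analysis, and Section 4 the linear algebra that leads to Theorem \ref{sym}. Theorem \ref{main} is deduced in Section 5.

\section{Preliminaries and notation}

Manifolds are $F$-analytic. Test functions are compactly supported and smooth, where smooth means locally constant if $F$ is $p$-adic. On an open subset of $A$ we pair generalized functions with test functions by means of an additive Haar measure. Generalized functions pull back along submersions, compatibly with composition.

Let $\overline F\supset E$ be an algebraic closure and put $V=\overline F^{2n}$, so that $A\otimes_F\overline F=\End(V)$. Traces, characteristic polynomials and similarity of elements of $A$ refer to $V$. In particular, $\sigma(x)$ is similar to $x$. We have $A=\mathfrak h\oplus L$, where
\[\mathfrak h=\{x\in A:x\omega=\omega x\},\qquad L=\{x\in A:x\omega=-\omega x\}.\]
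Both summands are $\sigma$-stable, and $L$ is the orthogonal complement of $\mathfrak h$ for the non-degenerate $F$-valued form $\tr(xy)$.

Call $y\in\End(V)$ \emph{regular} if it is invertible and $1,y,\dots,y^{2n-1}$ are linearly independent. The second condition says that distinct Jordan blocks have distinct eigenvalues. The commutant in $A$ of a regular element $y\in A$ is $F[y]$.

\begin{lem}\label{easy}
\leavevmode
\begin{enumerate}[(a)]
\item Let $M\subset A$ be an $F$-subspace. If $M\otimes\overline F$ contains an invertible (resp.\ regular) element, then the invertible (resp.\ regular) elements of $M$ are Zariski dense in $M$.
\item Two elements of $A$ that are similar are $G$-conjugate. If they are conjugate by an element of $\GL(V)$ commuting with $\omega$, then they are $H$-conjugate.
\item Every square matrix over $\overline F$ commutes with a matrix whose Jordan blocks have distinct positive integers as eigenvalues.
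\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because both conditions are Zariski open and $F$ is infinite. For (b), apply (a) to the space of solutions $c$ of $cx=x'c$ in $A$, resp.\ in $\mathfrak h$. For (c), put the matrix in Jordan form and replace the eigenvalue of its $i$-th block by $i$.
\end{proof}

We use the Gelfand--Kazhdan criterion in the following form.

\begin{thm}[{\cite{GK}, \cite[Theorem 2.3(a)]{SZ}}]\label{GK}
If the assertion of Theorem \ref{sym} holds for $\mu$, then every irreducible admissible smooth representation $\pi$ of $G$ satisfies
\[\dim\Hom_H(\pi,\mu)\cdot\dim\Hom_H(\pi^\vee,\mu^{-1})\leq1.\]
\end{thm}

The reference \cite{SZ} treats real groups, so we recall the usual argument for $p$-adic $F$. Take non-zero $\ell$ and $\ell'$ in the two spaces, and regard $\ell'$ as a generalized vector of $\pi$. The generalized matrix coefficient $f(g)=\ell(\pi(g)\ell')$ is $\mu$-equivariant on both sides, hence $\sigma$-invariant. By irreducibility, the bilinear form $\int_Gf\cdot(\varphi*\psi)\,dg$ on test functions has left kernel $\{\varphi:\ell\circ\pi(\varphi)=0\}$ and right kernel $\{\psi:\pi(\psi)\ell'=0\}$. These are exchanged by $\sigma$, so neither depends on $\ell$ or $\ell'$. By Schur's lemma they determine $\ell$ and $\ell'$ up to scalars.

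\section{A vanishing criterion for generalized functions}

In this section only the vector space structure of $A$ matters. Let $K$ be the group of $F$-points of a linear algebraic group acting linearly on $A$. Let $\mathfrak k$ be its Lie algebra, $\chi$ a continuous character of $K$, and $X\subset A$ a $K$-stable Zariski open set. The conormal space to the orbit of $x\in X$ is the annihilator $(\mathfrak kx)^\perp\subset A^*$. Call a linear form $\xi\in A^*$ \emph{good at $x$} if there is $k\in K$ with
\[kx=x,\qquad \xi\circ k=\xi,\qquad\chi(k)=-1.\]

\begin{thm}\label{van}
Assume that
\begin{enumerate}[(i)]
\item there is a $K$-invariant morphism $P:X\to F^d$ each of whose fibres is a finite union of $K$-orbits;
\item for every $x\in X$, the elements of $(\mathfrak kx)^\perp$ that are good at $x$ are Zariski dense in $(\mathfrak kx)^\perp$.
\end{enumerate}
Then every generalized function $f$ on $X$ such that $f(kx)=\chi(k)f(x)$ for all $k\in K$ is zero.
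\end{thm}

We suppose that $f\neq0$, and we shall reach a contradiction near one point of its support.

\subsection{A generic point of the support}
Let $Z$ be the Zariski closure in $X$ of the support of $f$. It is $K$-stable. On a dense Zariski open subset, $Z$ is smooth, and both $\dim\mathfrak ku$ and the rank of $dP$ on $T_uZ$ are locally constant in $u$. By the definition of $Z$, this subset contains a point $z$ of the support.

Choose a small open neighbourhood $U$ of $z$ in $Z$, for the analytic topology. Then $U$ is a submanifold of $A$ on which $e=\dim\mathfrak ku$ is constant. By the constant rank theorem \cite[Part II, Chapter III]{Ser}, we may assume that $P|_U$ is a submersion $U\to B$ followed by an embedding. We claim that
\begin{equation}\label{tangent}
\mathfrak kz=T_zU\cap\ker dP_z.
\end{equation}
The right side is $T_zY$, where $Y$ is the fibre of $U\to B$ through $z$, and it contains the left side. By (i), $Y$ is the union of finitely many sets $Ku\cap U$ with $u\in Y$. Each of these is the image of an open subset of $K$ under an analytic map of constant rank $e$. If $\dim Y>e$, they would all have measure zero in $Y$. Hence $\dim Y=e$, which proves \eqref{tangent}.

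\begin{lem}\label{generic}
\leavevmode
\begin{enumerate}[(a)]
\item The elements of $(T_zU)^\perp$ that are good at $z$ are Zariski dense in $(T_zU)^\perp$.
\item If $k\in K$ fixes $z$, there is an analytic map $\kappa$ from a neighbourhood of $z$ in $U$ to $K$ such that $\kappa(z)=k$ and $\kappa(u)u=u$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\Lambda\subset A^*$ be the span of the components of $dP_z$. Since $P$ is invariant, the stabilizer of $z$ fixes $\Lambda$ pointwise. So adding an element of $\Lambda$ to a good form gives a good form. By \eqref{tangent}, we have $(\mathfrak kz)^\perp=(T_zU)^\perp+\Lambda$. Project $(\mathfrak kz)^\perp$ onto $(T_zU)^\perp$ along a subspace of $\Lambda$, and use (ii).

(b) The map $(l,u)\mapsto(lu,u)$ sends a neighbourhood of $(k,z)$ in $K\times U$ to the manifold $U\times_BU$. It commutes with the second projections to $U$. On the fibres over $z$ it is the map $l\mapsto lz\in Y$, which is a submersion at $k$ by \eqref{tangent}. Hence the whole map is a submersion at $(k,z)$, and it has a local section sending $(z,z)$ to $(k,z)$. Restrict this section to the diagonal.
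\end{proof}

\subsection{Proof of Theorem \ref{van}}
Choose a complement $N$ to $T_zU$ in $A$, and identify $N=A/T_zU$ and $N^*=(T_zU)^\perp$. Writing $x=u+t$ with $u\in U$ and $t\in N$ gives coordinates $(u,t)$ near $z$, in which $f$ is supported on $t=0$.

Let $k$ and $\kappa$ be as in Lemma \ref{generic}(b), and put
\[\Phi(x)=\kappa(u)x=u+\kappa(u)t.\]
This map fixes $U$ pointwise. In our coordinates it therefore has the form
\[(u,t)\longmapsto\bigl(u+O(|t|),\ r(u)t+O(|t|^2)\bigr),\qquad r(u)\in\End(N),\]
and $r(z)$ is the automorphism of $A/T_zU$ induced by $k$. Thus $\Phi$ is a local diffeomorphism at $z$, with Jacobian $\det r(u)$ at $u\in U$. Near $z$ we have
\begin{equation}\label{variable}
f(\Phi(x))=\chi(\kappa(u))f(x).
\end{equation}
Indeed, $f(lx)=\chi(l)f(x)$ holds as an identity of generalized functions of $(l,x)\in K\times X$, as one sees by pairing with products of test functions. Pull this identity back by the two local diffeomorphisms $(l,x)\mapsto(l,\Phi(x))$ and $(l,x)\mapsto(l\kappa(u),x)$. Both left sides become $f(l\Phi(x))$, and comparing the right sides gives \eqref{variable}. By a change of variables, every test function $\varphi$ supported near $z$ satisfies
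\begin{equation}\label{kill}
\langle f,\Delta\varphi\rangle=0,\qquad\text{where}\quad
\Delta\varphi=\chi(\kappa(u))\,|\det d\Phi|\,(\varphi\circ\Phi)-\varphi.
\end{equation}

Let $I_j$ be the space of test functions in our chart that are $O(|t|^j)$. Say that $f$ \emph{kills $I_j$ near $z$} if $z$ has a neighbourhood such that $f$ annihilates all elements of $I_j$ supported in it. This fails for $j=0$, since $z$ lies in the support of $f$. It holds for $j=1$ if $F$ is $p$-adic. It holds for large $j$ if $F=\mathbb R$, because a distribution of order less than $j$ annihilates every test function whose derivatives of order less than $j$ vanish on its support \cite[Theorem 2.3.3]{Hor}. So there is $m\geq0$ such that, near $z$, $f$ kills $I_{m+1}$ but not $I_m$. In the $p$-adic case $m=0$.

Let $\mathcal P$ be the space of complex-valued homogeneous polynomials of degree $m$ on $N$. For $m=0$ this means $\mathcal P=\mathbb C$, and $\xi^0=1$ for all $\xi\in N^*$. The degree $m$ Taylor term in $t$ of a function $\varphi\in I_m$ is a test function $[\varphi]:U\to\mathcal P$, which vanishes exactly when $\varphi\in I_{m+1}$.

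The powers $\xi^m$ with $\xi\in N^*$ span $\mathcal P$, and they still do so when $\xi$ is restricted to a Zariski dense subset. By Lemma \ref{generic}(a), $\mathcal P$ therefore has a basis $(\xi_i^m)_i$ with each $\xi_i\in N^*$ good at $z$. Choose $k_i$ fixing $z$ and $\xi_i$ with $\chi(k_i)=-1$, and let $\kappa_i,r_i,\Delta_i$ be attached to $k_i$ as above. Put
\[q_i(u)=\chi(\kappa_i(u))\,|\det r_i(u)|\,(\xi_i\circ r_i(u))^m-\xi_i^m\in\mathcal P.\]
Then
\[q_i(z)=-\bigl(1+|\det r_i(z)|\bigr)\,\xi_i^m.\]
Hence, for $u$ near $z$, the $q_i(u)$ form a basis of $\mathcal P$ depending smoothly on $u$.

Now let $\varphi\in I_m$ be supported close enough to $z$. Write $[\varphi]=\sum_i\psi_iq_i$, where the $\psi_i$ are test functions on $U$ supported close to $z$. Let $\beta$ be a test function on $N$ with small support, equal to $1$ near $0$, and set
\[\varphi_i(u+t)=\psi_i(u)\beta(t)\xi_i(t)^m.\]
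Then $\Delta_i\varphi_i\in I_m$ and $[\Delta_i\varphi_i]=\psi_iq_i$. So $\varphi-\sum_i\Delta_i\varphi_i$ lies in $I_{m+1}$ and is supported close to $z$. It is therefore annihilated by $f$, and \eqref{kill} gives $\langle f,\varphi\rangle=0$. Thus $f$ kills $I_m$ near $z$, contrary to the choice of $m$. \qed

\section{Proof of Theorem \ref{sym}}

Let $K=(H\times H)\rtimes\langle\sigma\rangle$, where $\sigma$ acts on $H\times H$ by $(h_1,h_2)\mapsto(\sigma(h_2)^{-1},\sigma(h_1)^{-1})$. This group acts linearly on $A$, through $\sigma$ and $(h_1,h_2)x=h_1xh_2^{-1}$. Define a character of $K$ by
\[\chi(h_1,h_2)=\mu(h_1)\mu(h_2)^{-1},\qquad\chi(\sigma)=-1.\]
We shall check the hypotheses of Theorem \ref{van} for $X=G$.

For $g\in G$ put $s(g)=\omega^{-1}g\omega g^{-1}$. This element determines the coset $gH$. Since $\omega^2$ is a scalar, we have
\begin{equation}\label{srel}
\begin{gathered}
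\omega s(g)\omega^{-1}=s(g)^{-1},\qquad s(h_1gh_2^{-1})=h_1s(g)h_1^{-1},\\
s(\sigma(g))=\sigma(g)\,\sigma(s(g))\,\sigma(g)^{-1}.
\end{gathered}
\end{equation}
Hence the characteristic polynomial $P(g)$ of $s(g)$ is a $K$-invariant morphism on $G$. Both hypotheses will come from the next lemma, which takes the place of the normal forms in \cite{Guo}. It is the step that needs $E$ to be a field.

\begin{lem}\label{half}
Let $g\in G$ and $s=s(g)$. There is an $s$-stable subspace $W\subset V$ such that $V=W\oplus\omega W$.
\end{lem}
\begin{proof}
Let $V_\lambda$ be the generalized $\lambda$-eigenspace of $s$. By \eqref{srel}, $\omega V_\lambda=V_{1/\lambda}$. From each pair $\{V_\lambda,V_{1/\lambda}\}$ with $\lambda\neq\pm1$, put one member into $W$. It remains to split $V_\lambda$ for $\lambda=\pm1$.

On such a $V_\lambda$, the operator $\nu=\log(\lambda s)$ is nilpotent and anticommutes with $\omega$. Put $M_j=\ker\nu^j=\ker(s-\lambda)^j$. We claim that $\omega$ has trace zero on $M_j$. The space
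\[\{x\in A:(s-\lambda)^jx=0\}\]
is stable under left multiplication by $\omega$, so it is a vector space over the field $F[\omega]\cong E$. As $\tr_{E/F}\delta=0$, the $F$-linear operator $\omega$ has trace zero on it. Over $\overline F$ this space becomes $\Hom(V,M_j)\cong M_j^{\oplus2n}$, and the claim follows.

For $j\geq1$, the map $\nu$ embeds $M_{j+1}/M_j$ in $M_j/M_{j-1}$ and anticommutes with $\omega$. So $\omega$ also has trace zero on the cokernel
\[Q_j=M_j/(M_{j-1}+\nu M_{j+1}).\]
Its eigenspaces in $Q_j$, for the eigenvalues $\pm\delta$, thus have bases $(e_i^+)$ and $(e_i^-)$ of the same size. Lift $e_i^++e_i^-$ to $v_{ji}\in M_j$. Then the vectors $v_{ji}$ and $\omega v_{ji}$ lift a basis of $Q_j$. By the usual construction of a Jordan basis, the vectors
\[\nu^lv_{ji},\qquad \nu^l\omega v_{ji}=(-1)^l\omega\nu^lv_{ji}\qquad(0\leq l<j)\]
form a basis of $V_\lambda$. The span of the $\nu^lv_{ji}$ is stable under $s=\lambda\exp\nu$, and we add it to $W$.
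\end{proof}

\begin{lem}\label{three}
\leavevmode
\begin{enumerate}[(a)]
\item Each fibre of $P$ is a finite union of double cosets $HgH$.
\item For every $g\in G$, the regular elements of $L\cap gLg^{-1}$ are Zariski dense in it.
\item Two invertible elements of $L$ that are similar are $H$-conjugate.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For each $g$ choose $W$ as in Lemma \ref{half}. Given $P(g)$, there are finitely many possible Jordan forms for $s(g)|_W$. Suppose that $g'$, with its subspace $W'$, gives the same one. Let $c:W\to W'$ be an isomorphism intertwining $s(g)$ and $s(g')$, and extend it to $V$ by $c(\omega w)=\omega c(w)$. The extension commutes with $\omega$, and by \eqref{srel} it still intertwines $s(g)$ and $s(g')$. Lemma \ref{easy}(b) gives $h\in H$ with $s(g')=hs(g)h^{-1}=s(hg)$. Hence $g'\in hgH$.

(b) By Lemma \ref{easy}(c), $s(g)|_W$ commutes with an operator $y_0$ whose Jordan blocks have distinct positive integers as eigenvalues. Define $y\in\End(V)$ by
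\[y(w+\omega w')=y_0w-\omega y_0w'\qquad(w,w'\in W).\]
It is similar to $y_0\oplus(-y_0)$, so it is regular. It anticommutes with $\omega$ and commutes with $s(g)$, so it also anticommutes with $\omega s(g)=g\omega g^{-1}$. Thus $y\in(L\cap gLg^{-1})\otimes\overline F$, and Lemma \ref{easy}(a) applies.

(c) Let $y,y'$ be the two elements. For either of them, $\omega$ exchanges the generalized eigenspaces for $\lambda$ and $-\lambda$, and $0$ is not an eigenvalue. Choose one eigenvalue from each pair $\{\lambda,-\lambda\}$, and let $W,W'$ be the sums of the corresponding generalized eigenspaces of $y,y'$. Then $V=W\oplus\omega W=W'\oplus\omega W'$. A similarity from $y$ to $y'$ restricts to an isomorphism $c:W\to W'$. Its extension by $c(\omega w)=\omega c(w)$ commutes with $\omega$ and intertwines $y$ and $y'$. Now use Lemma \ref{easy}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
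The generalized function $f-f\circ\sigma$ transforms under $K$ by $\chi$, so it suffices to show that Theorem \ref{van} applies. Hypothesis (i) is Lemma \ref{three}(a).

For (ii), fix $g\in G$ and write linear forms on $A$ as $\xi_y(x)=\tr(g^{-1}yx)$ with $y\in A$. The form $\xi_y$ vanishes on $\mathfrak kg=\mathfrak hg+g\mathfrak h$ exactly when $y$ and $g^{-1}yg$ both lie in $L$. By Lemma \ref{three}(b), it is enough to show that such a form is good at $g$ when $y$ is regular.

The elements $y$, $\sigma(y)$ and $g^{-1}yg$ of $L$ are similar and invertible. Lemma \ref{three}(c) gives $a,b\in H$ with
\[\sigma(y)=a^{-1}ya,\qquad g^{-1}yg=b^{-1}yb.\]
By the first equation, the trace-preserving anti-automorphism $\tau(x)=a\sigma(x)a^{-1}$ fixes $F[y]$ pointwise. By the second, $c=gb^{-1}$ commutes with $y$, so $c$ and $c^{-1}y$ lie in $F[y]$. The element $k=(a\sigma(b)^{-1},b^{-1}a)\,\sigma$ of $K$ satisfies $\chi(k)=-1$, and it acts by
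\[kx=\tau(xb^{-1})\,b.\]
Therefore $kg=\tau(c)b=g$. Since $\xi_y(x)=\tr(c^{-1}y\,xb^{-1})$, we also have
\[\xi_y(kx)=\tr\bigl(c^{-1}y\,\tau(xb^{-1})\bigr)=\tr\tau\bigl(xb^{-1}c^{-1}y\bigr)=\xi_y(x).\]
So $\xi_y$ is good at $g$.
\end{proof}

\begin{rem}
The linear version \cite[Theorem 1.4]{Lu} says that $\sigma$ fixes every tempered generalized function $f$ on $L$ invariant under conjugation by $H$. We do not need it, but it follows too. We may assume that $f\circ\sigma=-f$. Hypotheses (i) and (ii), for $\mu=1$, pass to the $K$-stable Zariski open set $X\subset G$ of elements $h(1+y)$ with $h\in H$ and $y\in L$. For $\lambda\in F^\times$, the pullback of $f$ under the submersion $h(1+y)\mapsto\lambda y$ transforms by $\chi$, so it vanishes. Hence $f$ vanishes on the open sets $\{y\in L:\lambda+y\in G\}$, which cover $L$.
\end{rem}

\section{Proof of Theorem \ref{main}}

It remains to compare $\pi$ with $\pi^\vee$. The following lemma is well known, and the argument by characters goes back to \cite{GK}. We include it because Theorem \ref{van} supplies the required symmetry in all cases at once.

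\begin{lem}\label{dual}
Put $\iota(g)=\sigma(g)^{-1}$. Then $\pi^\vee\cong\pi\circ\iota$ for every irreducible admissible smooth representation $\pi$ of $G$.
\end{lem}
\begin{proof}
Apply Theorem \ref{van} to $X=G$ and $K=G\rtimes\langle\sigma\rangle$. Here $G$ acts on $A$ by conjugation, $\chi$ is the sign character, and $P$ is the characteristic polynomial. Hypothesis (i) follows from the Jordan form and Lemma \ref{easy}(b). The conormal space at $g$ consists of the forms $x\mapsto\tr(yx)$ with $yg=gy$. By Lemma \ref{easy}(a) and (c), those with $y$ regular are Zariski dense. For such $y$ we have $g\in F[y]$, and $\sigma(y)=a^{-1}ya$ for some $a\in G$. The map $x\mapsto a\sigma(x)a^{-1}$ then fixes both $g$ and the form, which proves (ii).

So every conjugation-invariant generalized function on $G$ is $\sigma$-invariant. In particular, the character of $\pi$ satisfies $\Theta_\pi(\iota(g))=\Theta_\pi(g^{-1})=\Theta_{\pi^\vee}(g)$. Irreducible admissible representations with the same character are isomorphic; see \cite[\S2]{BZ} and \cite[Remark 2.2]{SZ}.
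\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The automorphism $\iota$ preserves $H$, and $\mu\circ\iota=\mu^{-1}$. By Lemma \ref{dual},
\[\Hom_H(\pi^\vee,\mu^{-1})\cong\Hom_H(\pi,\mu).\]
Theorems \ref{sym} and \ref{GK} now give $(\dim\Hom_H(\pi,\mu))^2\leq1$.
\end{proof}

\end{document}
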